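\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title{A short proof of Rickard's criterion for infinitely many derived equivalent algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rickard showed that a symmetric algebra is derived equivalent to infinitely many Morita classes of algebras whenever a certain module over a corner algebra has an unbounded minimal projective resolution. We give a one-page proof. It uses a single complex, built from arbitrary choices, and bounds a syzygy directly by Cartan invariants of its endomorphism algebra. It needs no iterated tilting, no duality on the homotopy category and no derived invariance of symmetry. As a result it also applies to algebras that are not symmetric.
\end{abstract}
\maketitle

\section{Introduction}

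Let $k$ be any field. Algebras and modules are finite-dimensional over $k$, and modules are right modules. Let $A$ be an algebra with simple modules $S_i$ and projective covers $P_i$, for $i\in I$. Fix $I_0\subseteq I$ and put
\[
Q=\bigoplus_{i\in I_0}P_i,\qquad E=\End_A(Q),\qquad M_j=\Hom_A(Q,P_j).
\]

\begin{thm}[Rickard \cite{R13}]\label{rickard}
Let $A$ be symmetric. Suppose that, for some $j\in I\setminus I_0$, the terms of the minimal projective resolution of the $E$-module $M_j$ have unbounded dimension. Then there are infinitely many Morita equivalence classes of algebras derived equivalent to $A$.
\end{thm}

\subsection*{Previous work}
The only proof of Theorem~\ref{rickard} that I know in the literature is Rickard's, which also shows that the Cartan invariants are unbounded. It has four stages.
\begin{enumerate}
\item[(a)] The two-term Okuyama--Rickard complex is shown to be tilting, using the duality between $\Hom(X,Y)$ and $\Hom(Y,X)$ for perfect complexes over a symmetric algebra.
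\item[(b)] The construction is iterated, using the theorem that symmetric algebras are closed under derived equivalence \cite[Corollary 5.3]{R91}.
\item[(c)] The indecomposable summands of each iterate are identified, as complexes over $A$, in terms of minimal resolutions over $E$.
\item[(d)] A long exact sequence comparing consecutive iterates gives a formula for the sum of their Cartan invariants.
\end{enumerate}
The tilting complexes are also available from other sources. Hoshino and Kato \cite{HK} construct tilting complexes of arbitrary length from an idempotent, and Miyachi \cite[\S4]{M} gives a more general construction for symmetric algebras. One can also iterate the mutation theorem of Aihara and Iyama \cite[Theorem 2.31]{AI} and apply the duality in (a). Each of these replaces (a) and (b) by a cited theorem, after which the algebras still have to be told apart. A related link with syzygies is due to Hu and Xi \cite[Corollary 1.2]{HX}: if $E$ is self-injective, then $\End_E(E\oplus M)$ and $\End_E(E\oplus\Omega M)$ are derived equivalent.

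\subsection*{What is new}
For an algebra $B$, let $c(B)$ be its largest Cartan invariant, meaning, as in \cite{R13}, the maximum of $\dim_k\Hom_B(U,V)$ over indecomposable projective modules $U$ and $V$. This number is invariant under $k$-linear Morita equivalence. (Section~\ref{comp} covers arbitrary Morita equivalences.) Write $\Omega^t$ for the $t$-th syzygy in a minimal projective resolution over $E$. We prove the following inequality directly.

\begin{thm}\label{main}
Let $A$ be any algebra, and suppose that
\begin{itemize}
\item[$(*)$] $Q$ is injective, and each simple submodule of $Q$ is isomorphic to some $S_i$ with $i\in I_0$.
\end{itemize}
Then for each $t\ge1$ there is an algebra $B_t$ derived equivalent to $A$ such that
\[
\dim_k\Omega^tM_j\ \le\ |I_0|\cdot c(B_t)\qquad\text{for all }j\in I.
\]
\end{thm}

\begin{proof}[Theorem~\ref{main} implies Theorem~\ref{rickard}]
If $A$ is symmetric, then $P_i$ is injective with socle $S_i$, so $(*)$ holds. The $t$-th term of the minimal resolution of $M_j$ is the projective cover of $\Omega^tM_j$, so its dimension is at most $\dim_kE\cdot\dim_k\Omega^tM_j$. Hence the numbers $c(B_t)$ are unbounded, and the $B_t$ lie in infinitely many Morita classes.
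\end{proof}

The complex used below is not new. It is a non-minimal form of those in \cite{HK,M,R13}, and its self-orthogonality is a case of \cite[Lemma 2.1]{HK}, which we reprove in a few lines. What is new is the shorter route to Theorem~\ref{rickard} and its extension to hypothesis $(*)$.

The point is that an inequality suffices, and it can be read off from an indecomposable summand that we never identify. So the complex need not be minimal, and different values of $t$ are never compared. Stages (b), (c) and (d) disappear, as does the duality in (a).

\section{Proof of Theorem~\ref{main}}

Let $K$ be the homotopy category of bounded complexes of projective $A$-modules. We index complexes homologically. Thus $(Y[n])_r=Y_{r-n}$, and $P[r]$ is the module $P$ placed in degree $r$. A bounded complex $Y$ is an iterated extension in $K$ of its terms $Y_r[r]$, through the triangles $Y_{<r}\to Y_{\le r}\to Y_r[r]\to Y_{<r}[1]$.

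Apart from textbook facts, we use only the Morita theorem for derived categories (\cite[Theorem 6.4]{R89}, \cite[\S9]{K}):
\begin{quote}
Let $T\in K$. Suppose that $\Hom_K(T,T[n])=0$ for all $n\ne0$, and that $A$ lies in the thick subcategory generated by $T$. Then $\End_K(T)$ is derived equivalent to $A$.
\end{quote}

\subsection*{Step 1: the complex}
Starting from $T_0=A$ and $d_0=0$, we build
\[
T=\bigl(\,T_t\xrightarrow{\,d_t\,}\cdots\longrightarrow T_1\xrightarrow{\,d_1\,}T_0\,\bigr).
\]
For $r=0,\dots,t-1$ in turn, choose any maps $g_1,\dots,g_a$ that span the vector space $\Hom_A(Q,\ker d_r)$, and put $T_{r+1}=Q^a$ and $d_{r+1}=(g_1,\dots,g_a)$. At the last step include the zero map in the list, so that $Q[t]$ is a direct summand of $T$.

By construction, $\Hom_A(Q,T)$ is exact in degrees below $t$. It follows that
\begin{equation}\label{van}
\Hom_A(Q,H_sT)=0=\Hom_A(H_sT,Q)\qquad\text{for all }s<t.
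\end{equation}
Indeed, the first equality holds because $Q$ is projective. It says that $H_sT$ has no composition factor $S_i$ with $i\in I_0$. By $(*)$, every nonzero submodule of $Q$ has such a factor, and this gives the second equality.

\subsection*{Step 2: $T$ is tilting}
Let $n>0$ and $0\le r\le t$. We claim that
\[
\Hom_K(T_r[r],T[n])=0=\Hom_K(T[n],T_r[r]).
\]
For $r=0$ this holds because $T[n]$ is zero in degree $0$. For $r>0$, the module $T_r$ is a sum of copies of $Q$, so it is projective and injective. The two groups are therefore $\Hom_A(T_r,H_{r-n}T)$ and $\Hom_A(H_{r-n}T,T_r)$, and both vanish by \eqref{van}. Since $T$ is an iterated extension of the $T_r[r]$, we get
\[
\Hom_K(T,T[n])=0=\Hom_K(T[n],T).
\]
The thick subcategory generated by $T$ contains $Q[t]$. So it contains $T_r[r]$ for every $r>0$, and hence also the remaining term $T_0=A$. Thus $B_t=\End_K(T)$ is derived equivalent to $A$.

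\subsection*{Step 3: the inequality}
Write $T$ as a direct sum of indecomposable complexes. Since $T_0=A$, the Krull--Schmidt theorem shows that one of them, say $X$, has $P_j$ as a summand of $X_0$. The complex $\Hom_A(Q,X)$ is a summand of $\Hom_A(Q,T)$, so it is exact in degrees below $t$. Its homology in degree $t$ is $N=\Hom_K(Q[t],X)$. We thus have an exact sequence of $E$-modules
\[
0\to N\to\Hom_A(Q,X_t)\to\cdots\to\Hom_A(Q,X_1)\to\Hom_A(Q,X_0)\to0.
\]
The $t$ middle terms are projective, being summands of the free modules $\Hom_A(Q,T_r)$. The last term has $M_j$ as a summand. A minimal projective resolution is a summand of any other projective resolution, so $\Omega^tM_j$ is a summand of $N$. Hence
\begin{equation}\label{ineq}
\dim_k\Omega^tM_j\ \le\ \dim_kN\ =\ \sum_{i\in I_0}\dim_k\Hom_K(P_i[t],X).
\end{equation}

The complexes $P_i[t]$ and $X$ are indecomposable summands of $T$. Their endomorphism rings are local by Fitting's lemma, so in $K$ each of them is indecomposable or zero. The functor $\Hom_K(T,-)$ is fully faithful on summands of $T$ and takes them to projective $B_t$-modules. So each term of the sum in \eqref{ineq} is at most $c(B_t)$. \qed

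\section{Two complements}\label{comp}

Neither of the following is needed for the proof above.

\subsection*{Morita equivalence of rings}
The conclusion of Theorem~\ref{rickard} also holds when Morita equivalences are not required to be $k$-linear. In Step~3, put $U=\Hom_K(T,X)$, and let $f\in B_t$ be the projection onto $Q[t]$. Then $fB_tf=E$ and $Uf=N$. Every $E$-submodule $L\subseteq N$ satisfies $(LB_t)f=L$, so
\[
\operatorname{length}_{B_t}U\ \ge\ \operatorname{length}_EN\ \ge\ \dim_k\Omega^tM_j\,/\dim_kE.
\]
Thus the largest length of an indecomposable projective $B_t$-module is unbounded in $t$. This length is preserved by every Morita equivalence.

\subsection*{An example that is not symmetric}
Let $\operatorname{char}k\ne2$ and $q\in k^\times$. Put
\[
\Lambda=k\langle x,y\rangle/(x^3,\ y^3,\ yx-qxy),\qquad A=\Lambda\rtimes\langle g\rangle,
\]
where $g$ has order two and negates $x$ and $y$. For $q=1$ in characteristic $3$, this is Rickard's example $k[(C_3\times C_3)\rtimes C_2]$, with $C_2$ acting by inversion.

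If $q^4\ne1$, then $A$ is not symmetric. Indeed, put $\sigma=x^2y^2$. Then $[xy^2,x]=(q^2-1)\sigma$ and $[xy^2g,x]=-(q^2+1)\sigma g$, so every symmetric linear form vanishes on the nonzero ideal $k\sigma+k\sigma g$.

For every $q$, the algebra $\Lambda$ is local Frobenius with socle $k\sigma$, so $A$ is self-injective. Let $e_\pm=(1\pm g)/2$. Since $g$ fixes $\sigma$, the module $Q=e_+A$ satisfies $(*)$. The algebra $E$ is the even part of $\Lambda$. It is local of dimension $5$, and its radical $J$ satisfies $\dim J^2=1$ and $J^3=0$. The module $M=\Hom_A(Q,e_-A)$ is the odd part of $\Lambda$, and it satisfies $MJ^2=0$ and $\dim MJ=\dim M/MJ=2$.

Suppose that an $E$-module $L$ satisfies $LJ^2=0$ and $\dim LJ\le b$, where $b=\dim L/LJ$. Then $\Omega L\subseteq J^{\oplus b}$ has dimension at least $5b-2b=3b$. Moreover $(\Omega L)J^2=0$ and $\dim(\Omega L)J\le b$. So $\Omega L$ satisfies the same conditions as $L$, and its top has dimension at least $2b$. By induction, $\dim\Omega^tM\ge2^{t+1}$. Theorem~\ref{main} now gives $c(B_t)\ge2^{t+1}$ for every $q$.

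\end{document}
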